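\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\cw}{\xrightarrow{\mathrm{d}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title{\bf Tuning-Free Isotonic Regression Discontinuity Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isotonic regression needs no bandwidth at interior points, but at a boundary it must be corrected by an amount that depends on the unknown regression function. We show that a logarithmic penalty on the number of trimmed observations selects this amount automatically. In finite samples and for every monotone function, the resulting estimator is locally minimax up to constants among the estimators that match the oracle bandwidth on functions with a detectable flat stretch at the boundary. It attains the oracle rate at linear and power functions with no logarithmic loss, and the optimal adaptive rate over H\"older classes. The critical value of the penalty constant is exactly $4$. For regression discontinuity designs, we obtain asymptotically exact confidence intervals whose length is of the oracle order, without knowing the rate of convergence. We also show that the trimmed wild bootstrap proposed for these designs is inconsistent.
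\end{abstract}

\noindent\textbf{JEL classification:} C14, C31.

\section{Introduction}
In a sharp regression discontinuity design, the causal effect is the difference between two boundary values of a regression function; see Hahn, Todd, and van der Klaauw (2001). The main practical difficulty is to decide how many observations near the cutoff to use. When the regression function is monotone, isotonic regression promises to remove this decision. At an interior point it has no tuning parameter and adapts to each individual function; see Cator (2011), and Cai, Low, and Xia (2013) for confidence intervals.

This advantage disappears at the boundary. Babii and Kumar (2023), who introduced isotonic regression discontinuity designs, show that the first fitted value is inconsistent. They evaluate the fit at distance $cn^{-a}$ from the cutoff, where $a=1/3$ is appropriate if the derivative is finite and positive. Other corrections include those of Woodroofe and Sun (1993) and Kulikov and Lopuha\"a (2006) for densities, and Pal (2008) and Wu, Meyer, and Opsomer (2015) for regression. In each case the right amount of correction depends on the local behavior of the unknown function. Cattaneo and Titiunik (2022) point out this need for a tuning parameter as a drawback of the isotonic approach.

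General adaptive methods come at a cost. The method of Lepski (1990) loses a power of $\log n$. This loss is unavoidable in the worst case over H\"older classes, see Brown and Low (1996) and Lepski and Spokoiny (1997), but the usual thresholds incur it at the boundary even when the function is linear. Similarly, the adaptive one-sided intervals of Armstrong (2015) carry a factor of $\log\log n$ in their critical value. The two-sided intervals of Armstrong and Koles\'ar (2018) and Kwon and Kwon (2020) require a known smoothness bound.

We propose a rule that can be read off the isotonic fit $\hat m_1\le\dots\le\hat m_n$. It reports $\hat m_{\hat k}$, where $\hat k$ minimizes
\[
\sum_{i\le k}(\hat m_k-\hat m_i)^2-\kappa\sigma^2\log k
\]
and $\sigma^2$ is the error variance. The rule is tuning-free in the same sense as an information criterion: one number, say $\kappa=5$, works for all sample sizes, designs, and monotone functions.

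Our main result is a finite-sample risk bound for each monotone function, together with a matching lower bound. The two bounds show that the price of adaptation at the boundary depends on the function. For example, if $m(x)-m(0)$ lies between $x^\gamma/B$ and $x^\gamma$, with $\gamma$ and $B\ge3$ unknown, then the best adaptive mean squared error is of order
\[
\left(\frac{\min\{\log B,\log n\}}{n}\right)^{2\gamma/(2\gamma+1)}.
\]
The risk bound holds for every $\kappa>4$, and it fails by a power of $n$ for every $\kappa<4$.

For regression discontinuity designs, we match observations across the cutoff by rank and apply the rule to the differences. The error multiplied by $\sqrt{\hat k}/\sigma$ has a limit that depends on the data distribution only through a local exponent. This leads to exact asymptotic inference for any positive exponent, with heteroskedastic errors that have $2+\delta$ moments. A new procedure is needed because, as we show by a counterexample, the bootstrap consistency claims in Theorems 2.2 and 3.3 of Babii and Kumar (2023) do not hold.\footnote{Theorem numbers refer to the version arXiv:1908.05752.}

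Several ingredients come from earlier work. Selecting the range of an isotonic fit by a criterion for the global risk is studied by Chen, Lin, and Sen (2020). Critical penalties in model selection go back to Birg\'e and Massart (2007), and Woodroofe (1982) uses random walks to show that a constant penalty per parameter overfits by only a bounded amount. Our lower bounds use the constrained risk argument of Brown and Low (1996), and the key exponential inequality rests on the Poisson description of the Brownian convex minorant by Groeneboom (1983). At interior points, Deng, Han, and Zhang (2021) normalize by a data-driven block length, and Cattaneo, Jansson, and Nagasawa (2024) develop a bootstrap that is robust to unknown flatness.

Section~\ref{sec:boundary} treats estimation at a single boundary point. Section~\ref{sec:rdd} turns to regression discontinuity designs, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

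\section{Isotonic regression at the boundary}\label{sec:boundary}
\subsection{Estimator}
Let $0<x_1<\dots<x_n\le1$ be fixed and consider
\[
Y_i=\mu_i+\varepsilon_i,\qquad \mu_i=m(x_i),
\]
where $m$ is non-decreasing. Random designs are covered by conditioning. The target is $\mu_0=m(0)=\lim_{x\downarrow0}m(x)$. Every non-decreasing vector $(\mu_0,\dots,\mu_n)$ comes from some continuous $m$, so we identify $m$ with this vector. We write $x_+=\max\{x,0\}$, $x_-=(-x)_+$, and $\log_+x=(\log x)_+$.

Let $(\hat m_1,\dots,\hat m_n)$ be the least-squares projection of $(Y_1,\dots,Y_n)$ on the non-decreasing vectors. Raising the first $k$ fitted values to $\hat m_k$ increases the residual sum of squares by
\[
\Delta_k=\sum_{i\le k}(\hat m_k-\hat m_i)^2.
\]
For a penalty level $p>0$, which may depend on the data, define
\begin{equation}\label{eq:rule}
\hat k=\argmin_{1\le k\le n}\{\Delta_k-p\log k\},\qquad \hat\mu=\hat m_{\hat k}.
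\end{equation}
Ties are always resolved in favor of the largest minimizer. The estimator takes $O(n)$ operations to compute from sorted data.

\subsection{Finite sample risk}
\begin{assumption}\label{as:finite}
The errors are independent, and $\E\phi(\varepsilon_i)\le\E\phi(\sigma Z)$ for all convex $\phi$, where $Z\sim N(0,1)$ and $\sigma>0$.
\end{assumption}
This covers heteroskedastic normal errors with variances at most $\sigma^2$. By symmetrization and Jensen's inequality, it also covers all outcomes in $[0,1]$, with $\sigma^2=\pi/2$.

Put $\bar\mu_k=k^{-1}\sum_{i=1}^k\mu_i$ and
\[
R_k(m)=(\bar\mu_k-\mu_0)^2+\frac{\sigma^2}{k},\qquad D_k(m)=\sum_{i=1}^k(\mu_i-\bar\mu_k)^2.
\]
When the error variance is $\sigma^2$, $R_k$ is the mean squared error of the average of the first $k$ outcomes. Thus $R^*(m)=\min_kR_k(m)$ is the risk of an oracle who knows the best bandwidth. The quantity $D_k$ measures how far $m$ is from a constant on this window. For $\lambda>0$, our benchmark is
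\begin{equation}\label{eq:benchmark}
\mathcal R_\lambda(m)=R_{K(m)}(m),\qquad K(m)=\argmin_{1\le k\le n}\{D_k(m)-\lambda\sigma^2\log k\}.
\end{equation}

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{as:finite} holds. Let $4<\kappa_1\le\kappa_2<\lambda$ and $\mathcal E=\{\kappa_1\sigma^2\le p\le\kappa_2\sigma^2\}$. There is a constant $C$, depending only on $(\kappa_1,\kappa_2,\lambda)$, such that for all $n$, all non-decreasing $m$, and all $x>0$,
\[
\E\left[(\hat\mu-\mu_0)^2\one_{\mathcal E}\right]\le C\,\mathcal R_\lambda(m),\qquad
\Pr\left(\sqrt{\hat k}(\hat\mu-\mu_0)<-\sigma x,\ \mathcal E\right)\le Ce^{-x^2/16}.
\]
\end{theorem}
For $p=\kappa\sigma^2$ with $4<\kappa<\lambda$, the event $\mathcal E$ can be dropped. The second inequality then says that $\hat\mu+\sigma x/\sqrt{\hat k}$ is an honest upper confidence bound over all monotone functions, with a critical value $x$ that does not grow with $n$.

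\begin{remark}
Suppose that the errors are $N(0,\sigma^2)$ with $\sigma$ unknown. Take $p=\kappa\hat\sigma^2$, where $4<\kappa<\lambda$ and $\hat\sigma^2=\sum_{i<n}(Y_{i+1}-Y_i)^2/(2n-2)$. If $(\mu_n-\mu_1)^2\le cn\sigma^2$ for a small constant $c$, Gaussian concentration gives $\Pr(\mathcal E^c)\le Ce^{-c'n}$ for $\kappa_1<\kappa<\kappa_2$. Since $|\hat\mu-\hat m_1|\le\sqrt{p\log n}$ and $\mathcal R_\lambda\ge(\mu_1-\mu_0)^2+\sigma^2/n$, the risk bound again holds without the indicator.
\end{remark}

The benchmark can exceed the oracle risk, and the next result shows that this excess is necessary. Call $g$ a \emph{plateau function} if it equals $g(0)$ at its first $K(g)$ design points. Such a function is either constant or has a flat stretch whose end is visible in the data. Let $\mathcal T(A)$ be the class of estimators $T$ with $\MSE(T;g)\le A\,R^*(g)$ at every plateau function $g$.

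For any $m$, let $m^0$ be obtained by replacing $\mu_0,\dots,\mu_K$ with $\bar\mu_K$, where $K=K(m)$. The segment
\[
m^t=(1-t)m^0+tm,\qquad 0\le t\le1,
\]
consists of monotone functions that differ from $m$ only in being flatter on this window.

\begin{theorem}\label{thm:lower}
Suppose that the errors are i.i.d.\ $N(0,\sigma^2)$, and let $p=\kappa\sigma^2$ with $4<\kappa<\lambda$. Then $\hat\mu\in\mathcal T(A_0)$ for some $A_0=A_0(\kappa,\lambda)$. Moreover, for all $n$, all $T\in\mathcal T(A)$, and every non-decreasing $m$,
\[
\sup_{0\le t\le1}\MSE(\hat\mu;m^t)\le C\,\mathcal R_\lambda(m)\le C'\sup_{0\le t\le1}\MSE(T;m^t),
\]
where $C$ and $C'$ depend only on $(\kappa,\lambda,A)$.
\end{theorem}
The competitor $T$ may be designed for the particular function $m$. We next compare the benchmark with more familiar quantities.

\begin{proposition}\label{prop:benchmark}
(i) For every non-decreasing $m$,
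\[
\mathcal R_\lambda(m)\le C(\lambda)\min_{1\le j\le n}\left\{(\bar\mu_j-\mu_0)^2+\frac{\sigma^2}{j}\left(1+\log_+\frac{K(m)}{j}\right)\right\}.
\]
(ii) If $k(\bar\mu_k-\mu_0)^2\le V(\sigma^2+D_k)$ for all $k$, then $\mathcal R_\lambda(m)\le C(\lambda,V)R^*(m)$.
\end{proposition}
The condition in (ii) says that the bias on a window is not much larger than the variation of $m$ on that window. For an equally spaced design, it gives the risk $n^{-1}$ at constants, $n^{-2/3}$ at linear functions, and $n^{-2\gamma/(2\gamma+1)}$ at $x^\gamma$.

For $\gamma,H>0$ and $3\le B\le\infty$, let $\mathcal H_B$ be the set of non-decreasing functions with
\[
Hx^\gamma/B\le m(x)-m(0)\le Hx^\gamma,\qquad x\in[0,1].
\]
The set $\mathcal H_\infty$ is the one-sided H\"older class.

\begin{corollary}\label{cor:holder}
In the setting of Theorem~\ref{thm:lower}, let $x_i=i/n$, $n\ge4$, and $\ell=\log\min\{B,n\}$. Then
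\[
\sup_{m\in\mathcal H_B}\MSE(\hat\mu;m)\le C(\ell/n)^{2\gamma/(2\gamma+1)}.
\]
Conversely, suppose that $\MSE(T;g)\le A\,R^*(g)$ for all $g(x)=hx^\gamma$ with $0<h\le H$, as is the case for $\hat\mu$. Then $\sup_{m\in\mathcal H_B}\MSE(T;m)\ge c(\ell/n)^{2\gamma/(2\gamma+1)}$. The constants $C,c>0$ do not depend on $n$ or $B$.
\end{corollary}

To see that the constant $4$ cannot be lowered, define
\begin{equation}\label{eq:rate}
I(\kappa)=\max_{0\le s<1}\frac{s\kappa+1-(1-s)^{-1/2}}{2}=
\begin{cases}0,&\kappa\le1/2,\\[2pt] \dfrac{\kappa+1}{2}-\dfrac34(2\kappa)^{1/3},&\kappa>1/2.\end{cases}
\end{equation}
This function is strictly increasing on $[1/2,\infty)$, and $I(4)=1$.

\begin{theorem}\label{thm:critical}
If $m$ is constant, the errors are i.i.d.\ $N(0,\sigma^2)$, and $p=\kappa\sigma^2$ with $0<\kappa\le4$, then
\[
\MSE(\hat\mu;m)=\sigma^2n^{-I(\kappa)+o(1)}.
\]
\end{theorem}
Here $\mathcal R_\lambda(m)=\sigma^2/n$, so the risk bound of Theorem~\ref{thm:upper} fails for every $\kappa<4$.

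\subsection{Large sample distribution}
For convergence in distribution we need only $2+\delta$ moments and $\kappa>1/2$. The means and the error distributions may now depend on $n$.

\begin{assumption}\label{as:array}
The errors are independent and centered, with $\E|\varepsilon_i|^{2+\delta}\le C$ for some $\delta>0$. There are $\sigma,\alpha,c>0$ and $k_n\to\infty$ with $k_n=o(n)$ such that (i) $\max_{i\le tk_n}|\Var(\varepsilon_i)-\sigma^2|\to0$ for every $t>0$; (ii) $\sqrt{k_n}(\mu_{\lceil tk_n\rceil}-\mu_0)\to\sigma t^\alpha$ for every $t>0$; (iii) $D_k\ge ck/k_n$ for $k_n\le k\le n$.
\end{assumption}
Under this assumption $R^*(m)$ is of order $1/k_n$. Let $W$ be a standard Brownian motion, and put
\[
\Psi(a)=\sup_{t\ge0}\left\{at-W_t-\frac{t^{\alpha+1}}{\alpha+1}\right\},\qquad Q(a)=2\int_0^a\Psi(u)\dx u-\kappa\log\tau(a),
\]
where $\tau$ is the right derivative of $\Psi$. Thus $\tau(a)$ is the time at which the slope of the greatest convex minorant of $W_t+t^{\alpha+1}/(\alpha+1)$ first exceeds $a$.

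\begin{theorem}\label{thm:clt}
Suppose that Assumption~\ref{as:array} holds and $p\xrightarrow{P}\kappa\sigma^2$ with $\kappa>1/2$. Then $Q$ has almost surely a unique minimizer $a^*$, and
\[
\left(\sqrt{k_n}\,\frac{\hat\mu-\mu_0}{\sigma},\ \frac{\hat k}{k_n}\right)\cw\left(a^*,\tau(a^*)\right).
\]
In particular, $\sqrt{\hat k}(\hat\mu-\mu_0)/\sigma\cw\mathbb L_\alpha=a^*\sqrt{\tau(a^*)}$. The law of $\mathbb L_\alpha$ is continuous and depends only on $\alpha$ and $\kappa$.
\end{theorem}

\subsection{Trimmed wild bootstrap}
Fix $c>0$ and $a\in(1/3,1)$, and put $h_n=cn^{-a}$. Babii and Kumar (2023) set $\tilde m(x)=\hat m(x\vee h_n)$ and generate
\[
Y_i^*=\tilde m(X_i)+\eta_i^*(Y_i-\tilde m(X_i)).
\]
They approximate the law of $\hat m(h_n)-m(0)$ by the conditional law of $\hat m^*(h_n)-\hat m(h_n)$, where $\hat m^*$ is the isotonic fit to the $Y_i^*$. The following example satisfies their assumptions. We write $\Pr^*$ for probability given the data.

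\begin{proposition}\label{prop:wild}
Let $X$ be uniform on $[0,1]$, let $m(x)=x$, let $\varepsilon\sim N(0,1)$ be independent of $X$, and let the $\eta_i^*$ be Rademacher variables. Then
\[
\Pr(\hat m(h_n)>m(0))\to0,\qquad\text{but}\qquad\liminf_{n\to\infty}\E\,{\Pr}^*(\hat m^*(h_n)>\hat m(h_n))>0.
\]
The same conclusion holds for the estimator of the jump when $X$ is uniform on $[-1,1]$ and $m(x)=x+\theta\one\{x\ge0\}$.
\end{proposition}
The reason is that $\tilde m$ keeps rising to the right of $h_n$, by a random amount of the same order as the estimation error. This contribution is the term $III_n^*$ in their proof, where it is bounded from one side only.

\section{Isotonic regression discontinuity designs}\label{sec:rdd}
\subsection{Setup}
We observe an i.i.d.\ sample $(Y_i,X_i)_{i=1}^n$, where $X$ is continuously distributed and units with $X\ge0$ are treated. Put $m(x)=\E[Y|X=x]$ and $\varepsilon=Y-m(X)$. We assume that $m$ is non-decreasing on each side of zero and has finite one-sided limits there. Under the conditions of Hahn, Todd, and van der Klaauw (2001), the causal effect at the cutoff is
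\[
\theta=\lim_{x\downarrow0}m(x)-\lim_{x\uparrow0}m(x),
\]
which may have either sign.

\subsection{Estimators}
Let $(Y_{+i},X_{+i})$ and $(Y_{-i},X_{-i})$ be the $i$th closest observations to the cutoff on the right and on the left. Let $N$ be the smaller of the two sample sizes, and put
\[
Z_i=Y_{+i}-Y_{-i},\qquad i=1,\dots,N.
\]
Given the covariates, the $Z_i$ are independent. Their means $\mu_i=m(X_{+i})-m(X_{-i})$ are non-decreasing and at least $\mu_0=\theta$. The design therefore reduces to a single boundary problem.\footnote{The running averages of the $Z_i$ are the nearest-neighbor differences in the test of Armstrong (2015).} Let $\hat k$ and $\hat\theta$ be the result of applying (\ref{eq:rule}) to $Z_1,\dots,Z_N$.

We define $K(m)$, $R^*$, $\mathcal R_\lambda$, and plateau functions through the vector $(\mu_0,\dots,\mu_N)$. We form $m^0$ by averaging the first $K(m)$ values on each side separately.

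\begin{theorem}\label{thm:rdd_risk}
Condition on the covariates, with $N\ge1$. If the errors satisfy Assumption~\ref{as:finite} with constant $\sigma_0$, then Theorem~\ref{thm:upper} holds for $\hat\theta$ with $\sigma^2=2\sigma_0^2$. If they are $N(0,\sigma_0^2)$, then Theorem~\ref{thm:lower} holds as well, even for competitors $T$ that use the entire sample.
\end{theorem}

In a fuzzy design with a monotone treatment probability, we apply the same rule to the treatment indicator and take the ratio of the two estimates. Suppose that the first-stage jump is non-zero and both benchmarks tend to zero. Then the squared error of the ratio is, in probability, at most of the order of their sum.

\subsection{Large sample distribution}
\begin{assumption}\label{as:rdd}
(i) $\E[|\varepsilon|^{2+\delta}|X]\le C$ for some $\delta>0$; (ii) $X$ has a density with one-sided limits $f_\pm\in(0,\infty)$ at zero; (iii) $\Var(Y|X=x)$ has one-sided limits $\sigma_\pm^2$ at zero, and $\sigma^2=\sigma_+^2+\sigma_-^2>0$; (iv) the function
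\[
\omega(u)=m(u/f_+)-m(-u/f_-)-\theta
\]
is positive and regularly varying at zero with some index $\alpha\in(0,\infty)$, that is, $\omega(tu)/\omega(u)\to t^\alpha$ as $u\downarrow0$ for every $t>0$.
\end{assumption}
Let $k_n$ satisfy $\sqrt{k_n}\,\omega(k_n/n)\to\sigma$. Positive one-sided derivatives give $\alpha=1$ and $k_n\asymp n^{2/3}$, which is the case studied by Babii and Kumar (2023). The assumption also allows cusps, vanishing derivatives, logarithmic factors, and different exponents on the two sides. Let $\hat\sigma^2$ be the sample variance of $Z_1,\dots,Z_{\lceil\sqrt N\rceil}$.

\begin{theorem}\label{thm:rdd_clt}
Suppose that Assumption~\ref{as:rdd} holds and $p=\kappa\hat\sigma^2$ with $\kappa>1/2$. Then
\[
\sqrt{k_n}(\hat\theta-\theta)\cw\sigma a^*,\qquad\hat k/k_n\cw\tau(a^*),\qquad\sqrt{\hat k}(\hat\theta-\theta)/\hat\sigma\cw\mathbb L_\alpha.
\]
\end{theorem}

\subsection{Bootstrap}
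If $\alpha$ is known, critical values can be tabulated once. Otherwise, let $\bar Z_j$ be the mean of the first $j$ differences, and set
\[
\hat\alpha=\log_2\frac{\bar Z_{2j}-\hat\theta}{\bar Z_j-\hat\theta},\qquad j=\min\left\{\left\lceil(\hat kN)^{1/2}\right\rceil,\lfloor N/2\rfloor\right\}.
\]
If this is not a positive number, set $\hat\alpha=1$. Draw
\[
Z_i^*=\hat k^{-1/2}(i/\hat k)^{\hat\alpha}+\eta_i^*,\qquad i=1,\dots,N,
\]
with i.i.d.\ standard normal $\eta_i^*$. Compute $(\hat k^*,\hat\theta^*)$ from (\ref{eq:rule}) with $p=\kappa$, and let $q_u^*$ be the conditional $u$-quantile of $\sqrt{\hat k^*}\,\hat\theta^*$.

\begin{theorem}\label{thm:ci}
Under the assumptions of Theorem~\ref{thm:rdd_clt}, for every $u\in(0,1)$,
\[
\Pr\left(\hat\theta-\frac{\hat\sigma q^*_{1-u/2}}{\sqrt{\hat k}}\le\theta\le\hat\theta-\frac{\hat\sigma q^*_{u/2}}{\sqrt{\hat k}}\right)\to1-u.
\]
The length of the interval is $O_P(k_n^{-1/2})$.
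\end{theorem}
This coverage statement is for a fixed distribution of the data. It cannot be uniform over all monotone functions, because $m$ can be lowered arbitrarily on a tiny interval to the right of the cutoff.

\section{Conclusion}\label{sec:conclusion}
A logarithmic penalty makes isotonic regression usable at the boundary without a bandwidth. The estimator attains the oracle rate at regular functions and pays a logarithmic price only where the lower bound requires it. Matching by rank carries these properties over to regression discontinuity designs and gives asymptotically exact intervals.

We have not optimized the constants in the risk bounds or studied the procedure by simulation. We also leave open whether the risk bound holds at the critical value $\kappa=4$.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
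\item Abramson, J., and J. Pitman (2011). Concave majorants of random walks and related Poisson processes. \emph{Combin. Probab. Comput.} 20.
\item Armstrong, T. (2015). Adaptive testing on a regression function at a point. \emph{Ann. Statist.} 43.
\item Armstrong, T., and M. Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86.
\item Arratia, R., and S. Tavar\'e (1992). The cycle structure of random permutations. \emph{Ann. Probab.} 20.
\item Babii, A., and R. Kumar (2023). Isotonic regression discontinuity designs. \emph{J. Econometrics} 234.
\item Birg\'e, L., and P. Massart (2007). Minimal penalties for Gaussian model selection. \emph{Probab. Theory Related Fields} 138.
\item Brown, L., and M. Low (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24.
\item Cai, T., M. Low, and Y. Xia (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41.
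\item Cator, E. (2011). Adaptivity and optimality of the monotone least-squares estimator. \emph{Bernoulli} 17.
\item Cattaneo, M., M. Jansson, and K. Nagasawa (2024). Bootstrap-assisted inference for generalized Grenander-type estimators. \emph{Ann. Statist.} 52.
\item Cattaneo, M., and R. Titiunik (2022). Regression discontinuity designs. \emph{Annu. Rev. Econ.} 14.
\item Chen, X., Q. Lin, and B. Sen (2020). On degrees of freedom of projection estimators with applications to multivariate nonparametric regression. \emph{J. Amer. Statist. Assoc.} 115.
\item Deng, H., Q. Han, and C.-H. Zhang (2021). Confidence intervals for multiple isotonic regression and other monotone models. \emph{Ann. Statist.} 49.
\item Groeneboom, P. (1983). The concave majorant of Brownian motion. \emph{Ann. Probab.} 11.
\item Hahn, J., P. Todd, and W. van der Klaauw (2001). Identification and estimation of treatment effects with a regression-discontinuity design. \emph{Econometrica} 69.
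\item Kulikov, V., and H. Lopuha\"a (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. \emph{Ann. Statist.} 34.
\item Kwon, K., and S. Kwon (2020). Inference in regression discontinuity designs under monotonicity. arXiv:2011.14216.
\item Lepski, O. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.
\item Lepski, O., and V. Spokoiny (1997). Optimal pointwise adaptive methods in nonparametric estimation. \emph{Ann. Statist.} 25.
\item Pal, J. (2008). Spiking problem in monotone regression: penalized residual sum of squares. \emph{Statist. Probab. Lett.} 78.
\item Pitman, J., and N. Ross (2012). The greatest convex minorant of Brownian motion, meander, and bridge. \emph{Probab. Theory Related Fields} 153.
\item Pitman, J., and G. Uribe Bravo (2012). The convex minorant of a L\'evy process. \emph{Ann. Probab.} 40.
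\item Sakhanenko, A. (1985). Convergence rate in the invariance principle for non-identically distributed variables with exponential moments, in \emph{Limit Theorems for Sums of Random Variables}; and Estimates in the invariance principle, \emph{Trudy Inst. Mat. (Novosibirsk)} 5.
\item Wellner, J. (1978). Limit theorems for the ratio of the empirical distribution function to the true distribution function. \emph{Z. Wahrsch. Verw. Gebiete} 45.
\item Woodroofe, M. (1982). On model selection and the arc sine laws. \emph{Ann. Statist.} 10.
\item Woodroofe, M., and J. Sun (1993). A penalized maximum likelihood estimate of $f(0+)$ when $f$ is non-increasing. \emph{Statist. Sinica} 3.
\item Wu, J., M. Meyer, and J. Opsomer (2015). Penalized isotonic regression. \emph{J. Statist. Plann. Inference} 161.
\end{list}}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
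\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\LARGE\textbf{APPENDIX}}\end{center}

\section{Technical results}
Unless stated otherwise, we shift and rescale so that $\mu_0=0$ and $\sigma=1$. Let $S_j=\sum_{i\le j}\varepsilon_i$, and let $(e_i)$ be the isotonic fit of $(\varepsilon_i)$. We use the min--max formula
\[
\hat m_i=\max_{u<i}\min_{v\ge i}\frac{Y_{u+1}+\dots+Y_v}{v-u}=\min_{v\ge i}\max_{u<i}\frac{Y_{u+1}+\dots+Y_v}{v-u},
\]
which implies $\hat m_i\ge e_i$. The partial sums of $\hat m$ are the greatest convex minorant of those of $Y$, so
\begin{equation}\label{eq:gcm}
\sum_{i\le j}\hat m_i\le\sum_{i\le j}Y_i,\qquad\sum_{i\le n}(a-\hat m_i)_+=\max_{0\le j\le n}\sum_{i\le j}(a-Y_i).
\end{equation}
The sequence $D_k$ is non-decreasing, and monotonicity of $m$ gives
\begin{equation}\label{eq:elementary}
\mu_{\lceil k/2\rceil}\le2\bar\mu_k,\qquad D_k\le(k-1)\mu_k^2,\qquad D_k\ge\tfrac j2(\mu_{k-j+1}-\mu_j)^2\quad(1\le j\le k/2).
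\end{equation}

Under Assumption~\ref{as:finite}, we call a variable $\xi\ge0$ \emph{standard} if $\E e^{\xi^2/4}\le\sqrt2$. Under Assumption~\ref{as:array}, the word means that $\E\xi^2$ is bounded by a fixed constant. In both cases, convex combinations of standard variables are standard. The letter $\xi$, with or without an index, denotes a standard variable that may change between displays.

\begin{lemma}\label{lem:basic}
Whenever the indices lie in $\{1,\dots,n\}$,
\[
\hat m_i\ge\mu_{i-h+1}-\frac{\xi}{\sqrt h},\qquad\hat m_i\le\mu_{i+h-1}+\frac{\xi'}{\sqrt h},\qquad\sum_{i\le k}(\hat m_i)_-\le2\sqrt k\,\xi''.
\]
\end{lemma}
\begin{proof}
Taking $u=i-h$ in the min--max formula gives the first bound with
\[
\xi=\sqrt h\max_{v\ge i}\frac{(S_v-S_u)_-}{v-u}.
\]
The variable $e^{\xi^2/4}$ is convex in the errors. Under Assumption~\ref{as:finite}, its mean can only increase when we replace the errors one at a time by standard normal variables. In that case $\xi$ is stochastically smaller than $\sqrt h\sup_{t\ge h}W_t/t$, which has the law of $|N(0,1)|$ by time inversion. Under Assumption~\ref{as:array}, apply Doob's inequality on dyadic blocks.

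The second bound is symmetric. The third follows from the first with $h=i$, since $\sum_{i\le k}i^{-1/2}\le2\sqrt k$.
\end{proof}

For $b\le w<0$, put
\[
G(b,w)=\sum_{i\le n}\left[(w-e_i)_+^2-(b-e_i)_+^2\right]=2\int_b^w\max_{0\le j\le n}(ja-S_j)\,\dx a.
\]
This is the cost of raising the trimming level of a pure-noise fit from $b$ to $w$. Define $G^W$ in the same way, with $\sup_{t\ge0}(ta-W_t)$ as the integrand.

\begin{lemma}\label{lem:mgf}
Let $0\le s<1$ and $\psi(s)=(1-s)^{-1/2}-1$. Then $\E e^{sG^W(b,w)/2}\le(b/w)^{\psi(s)}$. Under Assumption~\ref{as:finite}, the same bound holds for $G$.
\end{lemma}
\begin{proof}
The variable $G$ is convex in the errors, and $G\le G^W$ when $S_j=W_j$. It therefore suffices to treat $G^W$.

By Groeneboom (1983), see also Pitman and Uribe Bravo (2012), the lengths $l>0$ and slopes $y<0$ of the faces of the convex minorant of $W$ on $[0,\infty)$ form a Poisson process. Its intensity is $l^{-1/2}\varphi(y\sqrt l)\,\dx l\,\dx y$, where $\varphi$ is the standard normal density. After a change of variables, the slopes have intensity $\dx y/|y|$ and carry independent $\chi_1^2$ marks $ly^2$. Now
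\[
G^W(b,w)=\sum_{\text{faces}}ly^2\,c(y),\qquad c(y)=\frac{(w-y)_+^2-(b-y)_+^2}{y^2}\in[0,1],
\]
and
\[
\int_{-\infty}^0c(y)\frac{\dx y}{|y|}=2\int_b^w\int_{-\infty}^a\frac{a-y}{|y|^3}\,\dx y\,\dx a=\log\frac bw.
\]
Campbell's formula and the convexity of $\psi$ give
\[
\log\E e^{sG^W/2}=\int_{-\infty}^0\psi(sc(y))\frac{\dx y}{|y|}\le\psi(s)\log\frac bw.\qedhere
\]
\end{proof}

The next lemma controls windows that are too small and windows that are too large. Its standard variables do not depend on $p$.

\begin{lemma}\label{lem:selection}
(i) Fix $k\le n$ and $w<0$, and put $d=\sqrt k(\hat m_k-w)_+$. For all $b\le\min\{w,\hat\mu\}$,
\[
p\log(k/\hat k)\le d^2+4d\xi+G(b,w).
\]
(ii) Fix $J$ with $2J-1\le n$, and put $M=\sqrt J\mu_{2J-1}$ and $\Lambda=\log_+(\hat k/J)$. Then
\[
\sqrt J\hat\mu\le M+\xi+\sqrt{p\Lambda}.
\]
For each $J\le k\le n/2$, on the event $\{\hat k\ge2k\}$,
\[
\sqrt{D_k}\le\sqrt{p\Lambda}+2M+5\xi'.
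\]
\end{lemma}
\begin{proof}
(i) By the definition of $\hat k$, we have $p\log(k/\hat k)\le\Delta_k-\Delta_{\hat k}$. Since $b\le\hat\mu$, we also have $\Delta_{\hat k}\ge\sum_{i\le k}(b-\hat m_i)_+^2$. For $i\le k$,
\[
0\le\hat m_k-\hat m_i\le d/\sqrt k+(w-\hat m_i)_+.
\]
Therefore
\[
\Delta_k-\Delta_{\hat k}\le d^2+\frac{2d}{\sqrt k}\sum_{i\le k}(\hat m_i)_-+\sum_{i\le k}\left[(w-\hat m_i)_+^2-(b-\hat m_i)_+^2\right].
\]
The bracket is non-negative and non-increasing in $\hat m_i$, and $\hat m_i\ge e_i$. Hence the last sum is at most $G(b,w)$. Lemma~\ref{lem:basic} bounds the middle term.

(ii) If $\hat k\ge J$, then
\begin{equation}\label{eq:gain}
\sum_{i\le\hat k}(\hat\mu-\hat m_{i\vee J})^2\le\Delta_{\hat k}-\Delta_J\le p\Lambda.
\end{equation}
If $\hat k<J$, then $\hat\mu\le\hat m_J$. In both cases the first claim follows from $\sqrt J\hat m_J\le M+\xi$.

For the second claim, define $v,y\in\R^k$ by $v_i=\mu_k-\mu_{i\vee J}$ and $y_i=\hat\mu-\hat m_{i\vee J}$. Then $\|v\|\ge\sqrt{D_k}-M$, and $\|y\|\le\sqrt{p\Lambda}$ by (\ref{eq:gain}). We may assume $v\ne0$. The vector $v$ is non-negative and non-increasing, so (\ref{eq:gcm}) and summation by parts give $\sum v_i\hat m_i\le\sum v_iY_i$. With $U=\sum_{i\le J}(\hat m_J-\hat m_i)$, it follows that
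\[
\langle y,v\rangle\ge\sum_{i\le k}(\hat\mu-Y_i)v_i-v_1U.
\]
By Lemma~\ref{lem:basic}, $\hat\mu\ge\hat m_{2k}\ge\mu_k-\xi_1/\sqrt k$ and $U\le\sqrt J(M+\xi+2\xi_2)$. The variable $\xi_3=(\sum v_i\varepsilon_i)_+/\|v\|$ is standard. Finally,
\[
\sum_{i\le k}(\mu_k-\mu_i)v_i\ge\|v\|^2,\qquad\sum_{i\le k}v_i\le\sqrt k\|v\|,\qquad v_1\le\|v\|/\sqrt J.
\]
Thus $\|y\|\ge\|v\|-M-(\xi+\xi_1+2\xi_2+\xi_3)$, which proves the claim.
\end{proof}

\section{Proofs of main results}
Let $r=\min_k\max\{\mu_k,k^{-1/2}\}$, with the minimum attained at $k_0$. By the definition and (\ref{eq:elementary}),
\begin{equation}\label{eq:r}
\mu_{k_0}\le r,\qquad k_0\ge r^{-2},\qquad r^2\le4R^*(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All events in this proof are intersected with $\mathcal E$.

\emph{Negative errors.} For integers $L$ above a large constant, consider
\[
E_L=\{-re^{(L+1)/2}\le\hat\mu<-re^{L/2}\},\qquad h=\lceil8Le^{-L}r^{-2}\rceil.
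\]
On $E_L\cap\{\hat k\ge h\}$ we have $\hat m_h<-re^{L/2}$. By Lemma~\ref{lem:basic}, this has probability at most $\sqrt2e^{-2L}$.

On the rest of $E_L$ we have $1\le\hat k<8Le^{-L}r^{-2}$, which is possible only if $e^L<8Lr^{-2}$. In that case $k=\lceil(rL)^{-2}\rceil$ satisfies
\[
k\le2(rL)^{-2}\le k_0/2,\qquad\log(k/\hat k)\ge L-\log(8L^3).
\]
Apply Lemma~\ref{lem:selection}(i) with $w=-r$ and $b=-re^{(L+1)/2}$. Lemma~\ref{lem:basic} and (\ref{eq:r}) give $\hat m_k\le r(1+\sqrt2\xi')$, so $d\le\sqrt2(2+\sqrt2\xi')/L$. Outside an event of probability $2\sqrt2e^{-2L}$, both $\xi$ and $\xi'$ are at most $\sqrt{8L}$. Then $d^2+4d\xi\le C$, and hence
\[
G(b,w)\ge\kappa_1L-C\log L.
\]
We use Markov's inequality and Lemma~\ref{lem:mgf}, with the maximizer $s$ in (\ref{eq:rate}), to obtain
\begin{equation}\label{eq:lower_tail}
\Pr(E_L)\le Ce^{-2L}+CL^Ce^{-I(\kappa_1)L}\,\one\{e^L<8Lr^{-2}\}.
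\end{equation}
This holds for every $\kappa_1>0$. When $\kappa_1>4$, we have $I(\kappa_1)>1$. Multiplying by $r^2e^{L+1}$ and summing over $L$ gives
\begin{equation}\label{eq:negative}
\E[\hat\mu_-^2\one_{\mathcal E}]\le Cr^2\le4C\,R^*(m).
\end{equation}

\emph{Positive errors.} Let $K=K(m)$, and apply Lemma~\ref{lem:selection}(ii) with $J=\lceil K/4\rceil$. Since $2J-1\le\lceil K/2\rceil$, we have $M\le2\sqrt J\bar\mu_K$.

For an integer $L\ge3$, put $k=\lfloor Je^L/2\rfloor\ge Ke^{L-3}$. On $\{L\le\Lambda<L+1\}$ we have $\hat k\ge2k$. The definition of $K$ gives $D_k\ge\lambda\log(k/K)\ge\lambda(L-3)$. On this event, therefore,
\[
5\xi'\ge\sqrt{\lambda(L-3)}-\sqrt{\kappa_2(L+1)}-2M.
\]
As $\lambda>\kappa_2$, the right side exceeds $c\sqrt L$ once $L\ge C(1+M^2)$. The event then has probability at most $\sqrt2e^{-c'L}$. Hence $\E[\Lambda\one_{\mathcal E}]\le C(1+M^2)$, and
\begin{equation}\label{eq:positive}
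\E[\hat\mu_+^2\one_{\mathcal E}]\le C(1+M^2)/J\le C'\mathcal R_\lambda(m).
\end{equation}
This step uses only $\kappa_2<\lambda$. Together with (\ref{eq:negative}), it proves the risk bound.

\emph{The normalized error.} We may assume $x\ge1$. For $h=1,2,4,\dots$, put
\[
\pi_h=\Pr\left(h\le\hat k<2h,\ \hat\mu<-x/\sqrt{2h}\right).
\]
Lemma~\ref{lem:basic} gives $\pi_h\le\sqrt2e^{-x^2/8}$, and (\ref{eq:negative}) gives $\pi_h\le Chr^2$. If $hr^2>2$ and $h\le n$, then $\mu_{\lceil h/2\rceil}\ge r$ by the definition of $r$. In that case $\pi_h\le\Pr(\hat m_h<0)\le\sqrt2e^{-hr^2/8}$.

The last two bounds show that $\sum_h\sqrt{\pi_h}\le C$. The first then yields $\sum_h\pi_h\le Ce^{-x^2/16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:benchmark}]
Write $K=K(m)$. For $j=\lceil r^{-2}\rceil\le k_0$, (\ref{eq:elementary}) gives $D_j\le1$. Hence $\lambda\log(j/K)\le1$, and
\begin{equation}\label{eq:variance}
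1/K\le e^{1/\lambda}r^2\le CR^*(m).
\end{equation}
For $j\ge K$ we have $\bar\mu_K\le\bar\mu_j$. For $j<K$ we have
\[
j(\bar\mu_K-\bar\mu_j)^2\le D_K-D_j\le\lambda\log(K/j).
\]
These bounds prove (i).

Next, put $z=K\bar\mu_K^2$ and $j=\lceil K/(2+2z)\rceil$. By (\ref{eq:elementary}), $D_j\le4(j-1)\bar\mu_K^2\le2$. Therefore, for every $m$,
\begin{equation}\label{eq:distance}
D_K\le2+\lambda\log(2+2z).
\end{equation}
Under the condition in (ii), $z\le V(1+D_K)$, so $z$ is bounded by a constant. Since $\mathcal R_\lambda=(1+z)/K$, the claim follows from (\ref{eq:variance}).
\end{proof}

For the lower bounds, let $P_0$ and $P_1$ be normal laws with identity covariance whose means are at distance $d$. The Cauchy--Schwarz inequality gives, for every event $E$,
\begin{equation}\label{eq:change}
P_1(E)^2\le e^{d^2}P_0(E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The estimator belongs to $\mathcal T(A_0)$.} Let $g$ be a plateau function with $g(0)=0$ and $K=K(g)$. For $k\le4K$ we have $R_k(g)\ge1/(4K)$. If $k>4K$, then $\bar g_k\ge g_{2K}/2$ and $Kg_{2K}^2\ge D_{2K}(g)\ge\lambda\log2>1$. So again $R_k(g)\ge1/(4K)$. Thus $\mathcal R_\lambda(g)\le4R^*(g)$, and Theorem~\ref{thm:upper} applies.

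\emph{The upper bound.} Fix $m$, and write $K=K(m)$, $\beta=\bar\mu_K$, and $z=K\beta^2$. For $j\le K$ we have $D_j(m^t)=t^2D_j(m)$. For $j\ge K$ we have $D_j(m^t)=t^2D_K(m)+D_j(m^0)$. It follows that $K(m^t)=K$ for all $t\in[0,1]$. Hence $\mathcal R_\lambda(m^t)\le\mathcal R_\lambda(m)$, and Theorem~\ref{thm:upper} gives the first inequality.

\emph{The lower bound.} For $u\ge0$, obtain $g^u$ from $m^0$ by lowering the coordinates $0,\dots,K$ by $u/\sqrt K$. Two non-decreasing vectors have non-negative covariance, so $D_j(g^u)\ge D_j(m^0)$ for all $j$. Also $D_K(g^u)=0$. Hence $K(g^u)=K$ and $g^u$ is a plateau function, so $\MSE(T;g^u)\le A/K$.

Take $t=1/(2\sqrt\lambda)$. The squared distance between $m^t$ and $m^0$ is $t^2D_K$. We use only the weaker bound
\begin{equation}\label{eq:slack}
d^2\le2t^2D_K\le\tfrac14+\tfrac12\log(2+2z),
\end{equation}
which follows from (\ref{eq:distance}). The event $E=\{|T-\beta|>t\beta/2\}$ has probability at most $4A/(t^2z)$ under $m^0$. By (\ref{eq:change}), its probability under $m^t$ is at most $1/2$ once $z$ exceeds a constant $z_0=z_0(A,\lambda)$. The boundary value of $m^t$ is $\beta-t\beta$. Therefore
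\[
\MSE(T;m^t)\ge t^2\beta^2/8\ge c\,\mathcal R_\lambda(m).
\]

If $z\le z_0$, take $u=\sqrt{z_0}+4\sqrt A$. The boundary values of $g^u$ and $m^t$ differ by at least $4\sqrt{A/K}$, while the distance between the two mean vectors is bounded by a constant. The event $\{|T-g^u(0)|\le2\sqrt{A/K}\}$ has probability at least $3/4$ under $g^u$. By (\ref{eq:change}), it has probability at least $c$ under $m^t$. Thus $\MSE(T;m^t)\ge c'/K\ge c''\mathcal R_\lambda(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $m\in\mathcal H_B$, $K=K(m)$, and $j_0=\lceil n^{2\gamma/(2\gamma+1)}\rceil$, so that $D_{j_0}\le C$. We claim that $\log_+(K/j_0)\le C\ell$. Since $K\le n$, it suffices to consider finite $B$ and $K\ge\max\{j_0,2(2B)^{1/\gamma}\}$. The last bound in (\ref{eq:elementary}), with $j=\lfloor K/(2(2B)^{1/\gamma})\rfloor$, gives
\[
cB^{-2-1/\gamma}(K/j_0)^{2\gamma+1}\le D_K\le C+\lambda\log(K/j_0)\le C'K/j_0.
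\]
This proves the claim. The upper bound follows from Proposition~\ref{prop:benchmark}(i) with $j=\min\{n,\lceil j_0\ell^{1/(2\gamma+1)}\rceil\}$. Part (ii) shows that $\hat\mu$ attains the oracle risk, up to a constant, at all the functions $hx^\gamma$.

For the converse, put $B'=\min\{B,\sqrt n\}\ge2$ and
\[
g(x)=Hx^\gamma/B',\qquad m(x)=\min\{g(x),Hx^\gamma-v\},\qquad v=\eta(\log B'/n)^{\gamma/(2\gamma+1)}.
\]
Both functions belong to $\mathcal H_B$. They differ by at most $v$, and only for $x<(2v/H)^{1/\gamma}$. For a small fixed $\eta>0$, their squared distance is therefore $d^2\le(\log B')/(2\gamma+1)$.

The window $k=\lceil(n^{2\gamma}B'^2)^{1/(2\gamma+1)}\rceil\le n$ shows that $R^*(g)\le C(n^{2\gamma}B'^2)^{-1/(2\gamma+1)}$. Hence the event $E=\{|T|>v/2\}$ satisfies $P_g(E)\le CB'^{-2/(2\gamma+1)}$. If $B'$ exceeds a constant, (\ref{eq:change}) gives $P_m(E)\le1/2$, and so $\MSE(T;m)\ge v^2/8$.

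Otherwise $d$ is bounded. By (\ref{eq:change}), either $P_g(E)\ge e^{-d^2}/4$ or $P_m(E)\le1/2$. In both cases the risk at $g$ or at $m$ is at least $cv^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Here $r=n^{-1/2}$, and the upper bound follows from (\ref{eq:lower_tail}) and (\ref{eq:positive}).

For the lower bound, write the level of a block of length $l$ in the isotonic fit as $z/\sqrt l$. We use two known facts. First, the block lengths are distributed as the cycle lengths of a uniform permutation of $n$ objects, and given the lengths, the scores $z$ are i.i.d.\ $N(0,1)$; see Abramson and Pitman (2011), Theorem 1. Second, fix $\eta>0$ and consider the numbers of cycles of each length $l\le n^{1-\eta}$. Their total variation distance from independent Poisson variables with means $1/l$ decays faster than every power of $n$; see Arratia and Tavar\'e (1992), Theorem 2.

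Fix $\kappa'>\max\{\kappa,1/2\}$ and $\eta=1/q$, where $q\ge3$ is an integer. For $1\le j<q$, let $U_j$ be the sum of $z^2$ over the blocks with $z<0$ and $n^{(j-1)\eta}<l\le n^{j\eta}$. In the Poisson model, the $U_j$ are independent compound Poisson sums of $\chi_1^2$ variables, with $\frac\eta2\log n+O(1)$ terms on average. By Cram\'er's theorem,
\[
\Pr(U_j\ge x\eta\log n)=n^{-\eta I(x)+o(1)},\qquad x>1/2.
\]
Hence the event
\[
U_1\ge4\kappa'\eta\log n,\qquad U_j\ge\kappa'\eta\log n\quad(2\le j<q)
\]
has probability at least $n^{-I(\kappa')-\eta I(4\kappa')-o(1)}$. We may also require that there are at most $\log^2n$ blocks and that every $|z|\le\log n$. These conditions fail with probability smaller than every power of $n$, because the number of cycles $F$ satisfies $\E2^F=n+1$.

On this event, consider an index $k$ with $\hat m_k\ge-n^{-\eta}$. Let $j\in\{2,\dots,q\}$ be the largest integer with $\hat m_k\ge-n^{-j\eta/2}$. Each block counted in $U_1,\dots,U_{j-1}$ contributes at least $(|z|-n^{-\eta/2})_+^2$ to $\Delta_k$. Therefore
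\[
\Delta_k\ge(j+2)\kappa'\eta\log n-o(1).
\]
If $j<q$, every block with level at most $\hat m_k$ has length at most $n^{(j+1)\eta}\log^2n$. So $k\le n^{(j+1)\eta}\log^4n$, and this bound is trivial for $j=q$.

It follows that $\Delta_k-\kappa\log k>0$ for large $n$, whereas the criterion is zero at $k=1$. Thus $\hat\mu<-n^{-\eta}$ on our event, and
\[
\E\hat\mu^2\ge n^{-2\eta-I(\kappa')-\eta I(4\kappa')-o(1)}.
\]
Let $\eta\downarrow0$ and then $\kappa'\downarrow\max\{\kappa,1/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $J=\lceil k_n\rceil$ and $\hat a=\sqrt{k_n}\hat\mu$.

\emph{Step 1: $\hat a_+=O_P(1)$.} In Lemma~\ref{lem:selection}(ii) we have $M=O(1)$. On $\{L\le\Lambda<L+1,\ p\le2\kappa\}$, take $k=\lfloor Je^L/2\rfloor$. For large $L$, Assumption~\ref{as:array}(iii) gives $\xi'\ge ce^{L/2}$, which has probability $O(e^{-L})$. Hence $\Lambda=O_P(1)$, and the lemma gives the claim.

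\emph{Step 2: a bound on $G$.} Let $w=-J^{-1/2}$. We show that for every $\eta\in(0,1)$, uniformly over $e_1\le b\le w$,
\begin{equation}\label{eq:lln}
G(b,w)\le\frac{(1+\eta)^2}{1-\eta}\log\frac bw+O_P(1).
\end{equation}
Let $q=2+\delta$. By the inequality of Sakhanenko (1985), independent centered variables can be coupled with independent centered normal variables of the same variances so that the maximal difference of the partial sums has $q$th moment at most $C_q\sum\E|\varepsilon_i|^q$. Apply this on dyadic blocks and fix $\nu\in(1/q,1/2)$. We obtain a Brownian motion $W$ and a variable $A_n=O_P(1)$ such that
\[
|S_j-W_{V_j}|\le A_nj^\nu\quad\text{for all }j\le n,\qquad V_j=\Var(S_j).
\]

By Lemma~\ref{lem:basic}, $e_{\lceil Tk_n\rceil}>w$ with probability at least $1-C/T$. On this event, for every $a\le w$, the maximum of $ja-S_j$ is attained at some $j\le Tk_n$. For such $j$ and large $n$, we have $V_j\le(1+\eta)j$. With $\rho=(1-\eta)/(1+\eta)$, it follows that
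\[
ja-S_j\le\left(\rho aV_j-W_{V_j}\right)+\left(A_nj^\nu-\eta j|a|\right)\le\sup_{t\ge0}(\rho at-W_t)+C_\eta A_n^{1/(1-\nu)}|a|^{-\nu/(1-\nu)}.
\]
The last term is integrable at zero, and $(e_1)_-=O_P(1)$. Integrating over $a\in[b,w]$ gives
\[
G(b,w)\le\rho^{-1}G^W(\rho b,\rho w)+O_P(1).
\]

Choose $s>0$ with $\psi(s)<s(1+\eta)/2$. Lemma~\ref{lem:mgf} and a union bound over $b/w=e,e^2,\dots$ show that
\[
\sup_{b\le w}\left\{G^W(\rho b,\rho w)-(1+\eta)\log(b/w)\right\}=O_P(1).
\]
Since $T$ is arbitrary, (\ref{eq:lln}) follows.

\emph{Step 3: $\hat a_-=O_P(1)$.} Put $\zeta=1+\max_{i\le J}(i/J)^\eta\sqrt i\,(\hat m_i)_-$. Summing the bounds of Lemma~\ref{lem:basic} over dyadic $i$ shows that $\zeta=O_P(1)$.

Suppose that $\hat\mu<w$, and let $x=\log(\hat\mu/w)$. If $\hat k>J$, then $e^x\le\zeta$. Otherwise $e^x\le\zeta(J/\hat k)^{1/2+\eta}$. In that case, apply Lemma~\ref{lem:selection}(i) with $k=J$ and $b=\hat\mu\ge e_1$. Since $d=O_P(1)$, the bound (\ref{eq:lln}) gives
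\[
\frac{p\,x}{1/2+\eta}\le\frac{(1+\eta)^2}{1-\eta}\,x+O_P(1).
\]
As $2\kappa>1$, a small $\eta$ yields $x=O_P(1)$.

\emph{Step 4: the limit criterion.} We use the following description of the convex minorant of Brownian motion on $[0,T]$; see Pitman and Uribe Bravo (2012) and Pitman and Ross (2012). It is piecewise linear, its slopes tend to $-\infty$ at zero, and finitely many slopes lie in any bounded set. Its faces can be enumerated so that, given their lengths $l_f$, the slopes $y_f$ are independent normal variables.

Fix two faces, labeled $1$ and $2$, and condition on all lengths and all slopes except $y_2$. Write $t(a)=\sum_fl_f\one\{y_f\le a\}$. For $y_2>y_1$, consider
\begin{equation}\label{eq:tie}
\sum_fl_f\left[(y_2-y_f)_+^2-(y_1-y_f)_+^2\right]-\kappa\log\frac{t(y_2)}{t(y_1)}.
\end{equation}
The sum is strictly increasing in $y_2$, while the logarithm takes only countably many values. So (\ref{eq:tie}) vanishes with probability zero. For the same reason, $y_2\sqrt{t(y_2)}$ has no atoms.

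By the Cameron--Martin theorem, these almost sure statements remain true after we add the drift $t^{\alpha+1}/(\alpha+1)$. Up to any of its vertices, the minorant of the drifted process on $[0,\infty)$ agrees with the minorant on $[0,T]$ for all large $T$. In particular, $\tau>0$ and $\Psi>0$ everywhere.

Hence $Q$ is strictly increasing between consecutive slopes, and every minimizer of $Q$ is a slope. Since (\ref{eq:tie}) equals $Q(y_2)-Q(y_1)$, there is at most one minimizer $a^*$. Moreover, $a^*\sqrt{\tau(a^*)}$ takes any given value with probability zero.

\emph{Step 5: convergence.} Define
\[
\Psi_n(a)=\max_{0\le j\le n}\Big\{\frac{aj}{k_n}-\frac1{\sqrt{k_n}}\sum_{i\le j}Y_i\Big\},\qquad\tau_n(a)=\frac{\#\{i:\sqrt{k_n}\hat m_i\le a\}}{k_n}.
\]
By (\ref{eq:gcm}), $\tau_n$ is the right derivative of $\Psi_n$. Also $\hat k=k_n\tau_n(\hat a)$, and $\hat a$ minimizes
\[
Q_n(a)=2\int_0^a\Psi_n(u)\dx u-p\log\tau_n(a)
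\]
over $\R$. By Lemma~\ref{lem:basic} and Assumption~\ref{as:array}(ii), $\tau_n(a)=O_P(1)$ for each $a$. The functional central limit theorem therefore gives $\Psi_n\cw\Psi$, uniformly on compact sets.

By Steps 1 and 3 and Skorokhod's representation, we may assume along subsequences that $(\Psi_n,\hat a,p)\to(\Psi,a_\infty,\kappa)$ almost surely. Convexity implies that $\limsup\tau_n(\hat a)\le\tau(a_\infty)$, and that $\tau_n(a)\to\tau(a)$ at the continuity points of $\tau$. At any such point $a$,
\[
Q(a_\infty)\le\liminf Q_n(\hat a)\le\limsup Q_n(\hat a)\le Q(a).
\]
Since $Q$ is right-continuous, $a_\infty$ minimizes $Q$ and $Q_n(\hat a)\to Q(a_\infty)$. The latter forces $\tau_n(\hat a)\to\tau(a_\infty)$. Step 4 identifies $a_\infty$ with $a^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
By Theorem 2.1(ii) of Babii and Kumar (2023), $n^{(1-a)/2}(\hat m(h_n)-m(0))$ converges to a positive multiple of the slope at $1$ of the convex minorant of $W$ on $[0,\infty)$. This slope is almost surely negative, which gives the first claim.

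Condition on the covariates and order the sample. Let $k$ be the index, determined by the covariates, for which $\hat m(h_n)=\hat m_k$. Then $k\to\infty$ and $k/n\to0$ in probability, and
\[
Y_i^*=\hat m_{i\vee k}+\eta_i^*\varepsilon_i+\eta_i^*r_i,\qquad r_i=\mu_i-\hat m_{i\vee k}.
\]
By Lemma~\ref{lem:basic}, $\E r_i^2$ is bounded, and it tends to zero uniformly over $i\le Tk$ for each fixed $T$. Hence $k\sum_i\E r_i^2/(i\vee k)^2\to0$. By the H\'ajek--R\'enyi inequality,
\[
\max_{v\ge k}\frac1v\Big|\sum_{i\le v}\eta_i^*r_i\Big|=o_P(k^{-1/2}).
\]

Consider the two events
\[
\min_{v\ge3k}\frac{S_v-S_{2k}}{v-2k}-\max_{u<k}\frac{S_{2k}-S_u}{2k-u}>\frac1{\sqrt k},\qquad
\min_{v\ge k}\frac1v\Big\{\frac{(v-3k)_+}{\sqrt k}+\sum_{i\le v}\eta_i^*\varepsilon_i\Big\}>\frac1{2\sqrt k}.
\]
By the min--max formula, the first implies $\hat m_{3k}-\hat m_k>k^{-1/2}$. On their intersection, therefore,
\[
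\hat m_k^*-\hat m_k\ge\min_{v\ge k}\frac1v\sum_{i\le v}(Y_i^*-\hat m_k)\ge\frac{1/2-o_P(1)}{\sqrt k}.
\]

The partial sums of $(\varepsilon_i,\eta_i^*\varepsilon_i)$ converge to independent Brownian motions $(W,W')$, and the H\'ajek--R\'enyi inequality controls large $v/k$. So the lower limit of the probability of the intersection is at least
\[
\Pr\left(\inf_{t\ge3}\frac{W_t-W_2}{t-2}-\sup_{s\le1}\frac{W_2-W_s}{2-s}>1\right)\Pr\left(\inf_{t\ge1}\frac{(t-3)_++W_t'}{t}>\frac12\right)>0.
\]

For the jump, reflect the left sample by $(x,y)\mapsto(-x,-y)$. Both the estimation error and the bootstrap error are then sums of two terms of the above form, which are independent given the covariates. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdd_risk}]
The errors of the $Z_i$ satisfy Assumption~\ref{as:finite} with $\sigma^2=2\sigma_0^2$. This gives the upper bounds.

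For the lower bound, normalize $\sigma=1$. Let $D_K^+$ and $D_K^-$ be the values of $D_K$ for the non-decreasing vectors $(m(X_{+i}))$ and $(-m(X_{-i}))$. Their covariance is non-negative, so $D_K^++D_K^-\le D_K$. In the full sample, the standardized squared distance between $m^t$ and $m^0$ is
\[
2t^2(D_K^++D_K^-)\le2t^2D_K.
\]
Thus (\ref{eq:slack}) holds. Construct $g^u$ by lowering only the right side. The proof of Theorem~\ref{thm:lower} then applies without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdd_clt}]
By regular variation, $k_n$ exists, $k_n\to\infty$, and $k_n=o(n)$. The ratio $N/n$ has a positive limit.

We use the ratio limit theorem of Wellner (1978): an empirical distribution function divided by the true one tends to $1$ in probability, uniformly over the points at which the expected count exceeds any given diverging sequence. By Assumption~\ref{as:rdd}(ii), for each $\eta\in(0,1)$ there is then $\delta'>0$ with the following property. For any $i_n\to\infty$, with probability tending to one,
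\begin{equation}\label{eq:sandwich}
\omega((1-\eta)i/n)\le\mu_i-\theta\le\omega((1+\eta)i/n),\qquad i_n\le i\le\delta'n.
\end{equation}
This verifies Assumption~\ref{as:array}(ii) in probability. Part (i) follows from Assumption~\ref{as:rdd}(iii).

For part (iii), let $k_n\le k\le\delta'n$. We combine (\ref{eq:elementary}) for $j=\lfloor k/4\rfloor$ with (\ref{eq:sandwich}) for $\eta=1/9$. If $\delta'$ is small, regular variation gives
\[
D_k\ge ck\left[\omega\Big(\frac{2k}{3n}\Big)-\omega\Big(\frac k{3n}\Big)\right]^2\ge c'k\,\omega(k/n)^2\ge c''k/k_n.
\]
For $\delta'n<k\le N$, use $D_k\ge D_{\lfloor\delta'n\rfloor}$ and reduce the constant.

The law of large numbers gives $\hat\sigma\xrightarrow{P}\sigma$. Every subsequence has a further subsequence along which these conditions on the covariates hold almost surely. Apply Theorem~\ref{thm:clt} conditionally along it, and then use bounded convergence.
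\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
By Theorem~\ref{thm:rdd_clt}, the index $j$ in the definition of $\hat\alpha$ satisfies $j/k_n\to\infty$ and $j/n\to0$ in probability. Hence $\sqrt{k_n}\,\omega(j/n)\to\infty$.

Both $\hat\theta-\theta$ and $\max_{i\ge k_n}|\bar Z_i-\bar\mu_i|$ are $O_P(k_n^{-1/2})$. Together with (\ref{eq:sandwich}), monotonicity, and regular variation, this gives
\[
\bar Z_i-\hat\theta=(1+o_P(1))\frac{\omega(i/n)}{\alpha+1},\qquad i\in\{j,2j\}.
\]
Thus $\hat\alpha\xrightarrow{P}\alpha$.

Pass to a subsequence along which $\hat\alpha\to\alpha$, $\hat k\to\infty$, and $\hat k/N\to0$ almost surely. Given the data, the array $(Z_i^*)$ then satisfies Assumption~\ref{as:array} with $k_n=\hat k$, $\sigma=1$, and $\mu_0=0$. Here part (iii) follows from (\ref{eq:elementary}). By Theorem~\ref{thm:clt}, the conditional law of $\sqrt{\hat k^*}\,\hat\theta^*$ converges to that of $\mathbb L_\alpha$.

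This law is continuous, so the bootstrap distribution function converges to it uniformly in probability. The coverage statement now follows from Theorem~\ref{thm:rdd_clt}. The quantiles $q_u^*$ and the ratio $k_n/\hat k$ are $O_P(1)$, which gives the bound on the length.
\end{proof}

\end{document}
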